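\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\test}{\mathcal{T}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\title{\bf A complete representation formula for quaternionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

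\begin{document}
\maketitle

\begin{abstract}
On a domain that is not symmetric about the real axis, a quaternionic slice regular function may violate the Representation Formula and may fail to extend to the symmetric completion. Gentili and Stoppato showed that the formula survives locally on slice domains, and several sufficient conditions for its global validity are known.

This paper gives necessary and sufficient conditions. For every set whose slices are open, it determines all the constraints on the values of a slice regular function along a discrete family of spheres. It also characterizes the pairs of such sets for which every slice regular function extends uniquely from the smaller to the larger. For Euclidean domains the resulting conditions are topological. In general they are not, and irreducible representation formulas with arbitrarily many terms occur.
\end{abstract}

\section{Introduction}\label{sec:intro}

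Slice regularity, defined by Gentili and Struppa~\cite{GStr}, asks a quaternionic function to be holomorphic on every complex plane through the real axis. Let $\s$ be the sphere of imaginary units of $\hh$ and identify $\cc$ with $\rr+i\rr\subset\hh$. For $z=x+iy\in\cc$, $I\in\s$ and $\Omega\subseteq\hh$, we write
\[z^I:=x+yI,\qquad D_I:=\{z\in\cc: z^I\in\Omega\},\qquad D:=\bigcup_{I\in\s}D_I .\]
The \emph{symmetric completion} of $\Omega$ is $\widetilde\Omega:=\{z^I:z\in D,\ I\in\s\}$.

\begin{definition}
The set $\Omega$ is \emph{slice-open} if every $D_I$ is open. In that case, $f:\Omega\to\hh$ is \emph{slice regular} if, for every $I\in\s$, the map $z\mapsto f(z^I)$ is $C^1$ on $D_I$ and is annihilated by $\partial_x+I\partial_y$. A \emph{slice domain} is a Euclidean domain that meets $\rr$ and for which every $D_I$ is connected.
\end{definition}

Much of the theory rests on the following result from~\cite{CGSS}.

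\begin{theorem}[Representation Formula]
If $f$ is slice regular on a slice domain $\Omega=\widetilde\Omega$, then for all $z\in D$ and $I,J,K\in\s$ with $J\neq K$,
\begin{equation}\label{RF}
f(z^I)=(J-K)^{-1}\left[Jf(z^J)-Kf(z^K)\right]+I(J-K)^{-1}\left[f(z^J)-f(z^K)\right].
\end{equation}
\end{theorem}

Dou and Ren~\cite{DR} found a slice regular function on a slice domain $\Omega$ that does not extend to $\widetilde\Omega$. Gentili and Stoppato~\cite{GS} then proved the Local Representation Formula: each point of a slice domain lies in a smaller slice domain where~\eqref{RF} holds. They also proved that extension to $\widetilde\Omega$ is always possible when $\Omega$ is \emph{simple}, that is, when all the sets $D_J\cap D_K\cap\{y>0\}$ are connected.

Ghiloni and Stoppato~\cite{GhS} strengthened both results. They obtained a Semi-global Representation Formula on \emph{speared} domains, the Euclidean domains for which every component of every $D_I$ meets $\rr$. They also proved extension to $\widetilde\Omega$ for the \emph{hinged} domains, a class wider than that of simple domains and defined through an equivalence relation on $\Omega$.

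On slice-open sets, Dou, Ren and Sabadini~\cite{DRS} proved~\eqref{RF} when $z$ can be joined to $\rr$ by a path in $D_I\cap D_J\cap D_K$. Dou, Jin, Ren and Sabadini~\cite{DJRS} identified the domains of existence with the so-called $2$-path-symmetric sets, and proved an interpolation theorem on those sets.

The representation and extension theorems just recalled give sufficient conditions. Here we find the exact ones, on an arbitrary slice-open set. To state them, we regard a formula such as~\eqref{RF} as a list of coefficients. A \emph{form} is a finitely supported family $a=(a_I)_{I\in\s}$ of quaternions. It is \emph{balanced} if $\sum_I a_I=0$ and $\sum_I a_II=0$. We put $D_a:=\bigcap_{a_I\neq0}D_I$, with $D_0:=\cc$, and we let $\F_z$ be the left $\hh$-vector space of the forms $a$ with $z\in D_a$.

\begin{definition}\label{def:derivable}
Let $(\R_z)_{z\in\cc}$ be the smallest family of subspaces $\R_z\subseteq\F_z$ such that:
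\begin{itemize}
\item[(R1)] if $x\in\Omega\cap\rr$, then $\R_x$ contains all balanced forms;
\item[(R2)] if $a\in\R_z$, then $a\in\R_w$ for all $w$ in the component of $D_a$ that contains $z$.
\end{itemize}
The elements of $\R_z$ are called \emph{derivable} at $z$.
\end{definition}

Thus derivable forms arise from balanced forms at real points by finitely many linear combinations and displacements along paths. A linear combination may cancel some coefficients, and this enlarges the set in which the form can be displaced. Our main result says that this mechanism accounts for every constraint.

\begin{theorem}[Complete Representation Formula]\label{main}
Let $\Omega$ be slice-open.
\begin{enumerate}
\item Let $z\in\cc\setminus\rr$ and $a\in\F_z$. The equality $\sum_I a_If(z^I)=0$ holds for all slice regular $f:\Omega\to\hh$ if, and only if, $a\in\R_z$.
\item Let $Z\subset D$ be invariant under conjugation and have no accumulation point in $D$. A function $h:\{z^I\in\Omega:z\in Z,\ I\in\s\}\to\hh$ is the restriction of a slice regular function on $\Omega$ if, and only if, $\sum_Ia_Ih(z^I)=0$ for all $z\in Z$ and all $a\in\R_z$.
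\end{enumerate}
\end{theorem}

The same spaces settle the extension problem.

\begin{theorem}[Extension Criterion]\label{ext}
Let $\Omega\subseteq\Omega'$ be slice-open, and let $\F'_z,\R'_z$ be the spaces associated with $\Omega'$. Every slice regular function on $\Omega$ has a unique slice regular extension to $\Omega'$ if, and only if, the natural map $\F_z/\R_z\to\F_z'/\R_z'$ is bijective for all $z\in\cc$.
\end{theorem}

When $\Omega$ is open in the Euclidean sense, derivability reduces to a topological condition.

\begin{definition}\label{def:linked}
Let $\sim$ be the smallest equivalence relation on $\Omega$ such that:
\begin{itemize}
\item[(L1)] two points in the same component of $(x+y\s)\cap\Omega$ are equivalent;
\item[(L2)] if $z,w$ lie in the same component of $D_I\cap D_J$ and $z^I\sim z^J$, then $w^I\sim w^J$.
\end{itemize}
Equivalent points are called \emph{linked}. They always lie on a common sphere $x+y\s$.
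\end{definition}

\begin{theorem}[Sharp Representation Formula]\label{sharp}
Let $\Omega$ be a speared domain, for instance a slice domain, and let $z=x+iy$ with $y>0$.
\begin{enumerate}
\item Formula~\eqref{RF} holds at three distinct points $z^I,z^J,z^K\in\Omega$ for all slice regular $f:\Omega\to\hh$ if, and only if, these points are linked.
\item The restrictions to $(x+y\s)\cap\Omega$ of the slice regular functions on $\Omega$ are exactly the functions given on each equivalence class $C$ by $z^I\mapsto b_C+Ib'_C$, with arbitrary $b_C,b'_C\in\hh$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{global}
For a Euclidean domain $\Omega$ that meets $\rr$, the following are equivalent:
\begin{itemize}
\item[(a)] every slice regular function on $\Omega$ extends to a slice regular function on $\widetilde\Omega$;
\item[(b)] every slice regular function on $\Omega$ satisfies~\eqref{RF} whenever $z^I,z^J,z^K\in\Omega$ and $J\ne K$;
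\item[(c)] $\Omega$ is speared, and any two points of $\Omega$ on a common sphere $x+y\s$ are linked.
\end{itemize}
\end{corollary}

Definition~\ref{def:linked} is modelled on the relation between hinged points of~\cite{GhS}. A related construction, for slice Fueter-regular functions, appears in~\cite{DRZY}. The sufficiency in Theorem~\ref{sharp}(1) and the sufficiency of (c) are in substance due to Ghiloni and Stoppato. The new content lies in the converses, which require constructing functions, and in the passage to all slice-open sets.

Section~\ref{sec:interp} proves an Interpolation Theorem for families of complex holomorphic functions subject to linear relations. Section~\ref{sec:complete} deduces the Complete Representation Formula. Section~\ref{sec:ext} proves the Extension Criterion, and shows by examples that neither three-point formulas nor topological conditions suffice on slice-open sets. Section~\ref{sec:euclid} treats Euclidean domains.

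\section{The Interpolation Theorem}\label{sec:interp}

This section involves only one complex variable. Let $(D_\alpha)_{\alpha\in A}$ be open subsets of $\cc$, with union $D$. For a finitely supported family $c=(c_\alpha)_{\alpha\in A}$ of complex numbers, put $D_c:=\bigcap_{c_\alpha\ne0}D_\alpha$. The complex vector space $F_z:=\{c:z\in D_c\}$ has a standard basis $\{e_\alpha:z\in D_\alpha\}$.

\begin{definition}
A \emph{system} on $(D_\alpha)$ is a family of subspaces $R_z\subseteq F_z$, $z\in\cc$, such that each $c\in R_z$ belongs to $R_w$ for all $w$ in the component of $D_c$ containing $z$. We put $V_z:=F_z/R_z$ and write $[c]_z$ for the class of $c$. A \emph{solution} is an element $g$ of $E:=\prod_\alpha\hol(D_\alpha)$ such that
\[c\cdot g(z):=\sum_\alpha c_\alpha g_\alpha(z)=0\qquad\text{for all }z\in\cc,\ c\in R_z .\]
\end{definition}

\begin{theorem}[Interpolation]\label{interp}
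Consider a system with $A$ countable. Let $Z\subset D$ have no accumulation point in $D$, and let $\ell_z:V_z\to\cc$ be linear for each $z\in Z$. Then there is a solution $g$ such that $c\cdot g(z)=\ell_z([c]_z)$ for all $z\in Z$ and $c\in F_z$.
\end{theorem}

The proof follows the duality method of Malgrange~\cite{Mal}, which rests on solving $\db u=\varphi$ with compact support. The difficulty here is that $u(z)$ lies in a space $V_z$ that varies with $z$ and may have infinite dimension.

A \emph{section} over an open set $U\subseteq\cc$ is a map $z\mapsto s(z)\in V_z$ that is locally of the type $[c]:z\mapsto[c]_z$, with $c$ fixed. Sections over $U$ form a vector space $\Gamma(U)$. By the definition of a system, the zero set of a section is open and closed in $U$. Hence:
\begin{equation}\label{UC}
\text{if $U$ is connected and $z\in U$, the evaluation $\Gamma(U)\to V_z$ is injective.}
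\end{equation}

Let $B$ be an open disk and $S\subseteq\Gamma(B)$ a finite-dimensional subspace. A map $z\mapsto u(z)\in V_z$ is \emph{carried by $S$} on $B$ if $u=\sum_k\varphi_ks_k$ on $B$, with finitely many $s_k\in S$ and $\varphi_k\in C^\infty(B)$. We then have a smooth map
\[\hat u:B\to S,\qquad \hat u(z):=\sum_k\varphi_k(z)s_k .\]
By~\eqref{UC}, $\hat u(z)$ is the only section over $B$ with value $u(z)$ at $z$. So $\hat u$ depends only on $u$, and it is compatible with restriction to smaller disks.

A \emph{field} is a map $u$ that is locally carried by finite-dimensional spaces. By the previous remark, $\db u:=\sum_k(\db\varphi_k)s_k$ is a well-defined field. If $\db u=0$, the maps $\hat u$ are holomorphic. Thus a field with $\db u=0$ on a connected open set vanishes identically as soon as it vanishes near one point. In particular, $\db$ is injective on compactly supported fields on $\cc$.

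\begin{lemma}\label{carry}
Let $u$ be a field on a disk $B$ such that $\db u$ is carried by a finite-dimensional $T\subseteq\Gamma(B)$. For each disk $B'\subseteq B$ there is a smallest finite-dimensional space $S(u,B')\subseteq\Gamma(B')$ that contains $T|_{B'}$ and carries $u$ on $B'$. Restriction maps $S(u,B)$ isomorphically onto $S(u,B')$.
\end{lemma}

\begin{proof}
Call a disk $B'\subseteq B$ small if some finite-dimensional space carries $u$ on $B'$. For such a disk, the required space is $S(u,B')=T|_{B'}+\operatorname{span}\hat u(B')$. Modulo $T|_{B'}$, the map $\hat u$ is holomorphic. The values of a holomorphic map on any subdisk $B''\subseteq B'$ span the same space as its values on $B'$. Therefore the restriction $S(u,B')\to S(u,B'')$ is onto, and it is injective by~\eqref{UC}.

Since small disks cover $B$, these spaces define a locally constant sheaf on $B$. As $B$ is simply connected, this sheaf is constant: some $S\subseteq\Gamma(B)$ restricts isomorphically onto $S(u,B')$ for every small $B'$. Then $S$ carries $u$ on $B$. So every disk in $B$, including $B$ itself, is small.
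\end{proof}

Let $\test:=\bigoplus_\alpha C_c^\infty(D_\alpha)$. Each $\varphi\in\test$ defines a compactly supported field $[\varphi]:z\mapsto[\varphi(z)]_z$ on $\cc$, and $\db[\varphi]=[\db\varphi]$. We write $\varphi^n\to\varphi$ in $\test$ if the components outside a fixed finite set $A_0\subseteq A$ vanish, and those with $\alpha\in A_0$ are supported in fixed compact sets $X_\alpha\subset D_\alpha$ and converge in $C^\infty$.

\begin{lemma}\label{compact}
Let $\varphi^n\to\varphi$ in $\test$, and let $u_n$ be compactly supported fields on $\cc$ with $\db u_n=[\varphi^n]$. Then all $u_n$ are supported in one compact subset of $D$. Moreover, there is a compactly supported field $u$ with $\db u=[\varphi]$ and a subsequence along which, for every $z$, the vectors $u_n(z)$ converge to $u(z)$ in a finite-dimensional subspace of $V_z$.
\end{lemma}

\begin{proof}
Let $Q$ be a closed disk containing all the $X_\alpha$. On the connected set $\cc\setminus Q$ we have $\db u_n=0$, whence $u_n=0$. We proceed in three steps.
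\begin{enumerate}
\item \emph{Locally, one finite-dimensional space carries all $u_n$.} For each $z\in\cc$, choose a disk $B_z$ centered at $z$ such that, for every $\alpha\in A_0$, either $B_z\subseteq D_\alpha$ or $B_z\cap X_\alpha=\emptyset$. The sections $[e_\alpha]$ with $\alpha\in A_0$ and $B_z\subseteq D_\alpha$ span a space $T_z$ that carries every $[\varphi^n]$ on $B_z$. Apply Lemma~\ref{carry} with $T=T_z$ and put
\[S_z:=\sum_nS(u_n,B_z)\subseteq\Gamma(B_z).\]
If $z\notin Q$, all $u_n$ vanish on a common subdisk of $B_z$, so $S_z=T_z$. Now suppose that $\dim S_w<\infty$ and that $B_z\cap B_w$ contains a disk $B'$. The minimality in Lemma~\ref{carry} gives $S_z|_{B'}\subseteq T_z|_{B'}+S_w|_{B'}$, so $\dim S_z<\infty$ by~\eqref{UC}. The set $\{z:\dim S_z<\infty\}$ is therefore nonempty, open and closed, and it equals $\cc$.

If $z\notin D$, then $V_z=0$, so $S_z=0$ and all $u_n$ vanish on $B_z$. Thus all $u_n$ are supported in $Q\setminus\bigcup_{z\notin D}B_z$, a compact subset of $D$.

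\item \emph{An estimate.} Among the $B_z$, choose $B_1,\dots,B_m$ so that the concentric disks $B_k'$ of half the radius cover $Q$. Fix norms on the corresponding spaces $S_1,\dots,S_m$. Let $\hat u_{n,k}:B_k\to S_k$ represent $u_n$, and put
\[\mu_n:=\max_k\sup_{B_k'}\|\hat u_{n,k}\|<\infty .\]
Let $z\in B_k$. If $z\notin Q$, then $\hat u_{n,k}(z)=0$. Otherwise $z\in B'_l$ for some $l$. The sections $\hat u_{n,k}(z)$ and $\hat u_{n,l}(z)$ then agree at $z$, hence on the connected set $B_k\cap B_l$. Restriction embeds $S_k$ and $S_l$ in $\Gamma(B_k\cap B_l)$, and their norms are equivalent on the intersection of the two images. So there is a constant $\kappa$, independent of $n$, such that
\begin{equation}\label{est}
\sup_{B_k}\|\hat u_{n,k}\|\le \kappa\mu_n\qquad(k=1,\dots,m).
\end{equation}

\item \emph{Passage to the limit.} On $B_k$, the map $\db\hat u_{n,k}$ is a fixed linear combination of the functions $\varphi^n_\alpha$. The Cauchy transforms of these functions converge in $C^\infty(\cc)$, and subtracting the same combination of them from $\hat u_{n,k}$ leaves a holomorphic map. If $(\mu_n)$ is bounded, then~\eqref{est} and Montel's theorem give a subsequence along which each $\hat u_{n,k}$ converges in $C^\infty(B_k)$. The limits define fields that agree on overlaps and vanish outside $Q$. They glue to the required $u$.

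If $\mu_n\to\infty$ along a subsequence, the same argument applies to $u_n/\mu_n$. It yields a compactly supported field $u$ with $\db u=0$, so $u=0$. This is impossible, because the convergence is uniform on each $B_k'$ and $\max_k\sup_{B'_k}\|\hat u_{n,k}/\mu_n\|=1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interp}]
Since $A$ is countable, $E$ is a separable Fr\'echet space. Each $\varphi\in\test$ defines an element $\tau_\varphi$ of the dual $E'$ by $\tau_\varphi(g):=\sum_\alpha\int\varphi_\alpha g_\alpha$, the integrals being with respect to area. Below, $\rho(\zeta)=\eta(|\zeta|^2)$, with $\eta$ smooth, denotes a function of integral $1$ supported in a sufficiently small disk about $0$.
\begin{enumerate}
\item \emph{If $\tau_\varphi=0$, then $\varphi=\db\psi$ for some $\psi\in\test$.} Let $\psi_\alpha$ be the Cauchy transform of $\varphi_\alpha$, so that $\db\psi_\alpha=\varphi_\alpha$. The function $\varphi_\alpha$ annihilates polynomials, as well as the functions $\zeta\mapsto(\zeta-z)^{-k}$ with $z\notin D_\alpha$. Hence $\psi_\alpha$ vanishes near $\infty$ and near each point of $\cc\setminus D_\alpha$.

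\item \emph{A subspace of $E'$.} By the Weierstrass theorem, some $\omega\in\hol(D)$ has a simple zero at every point of $Z$. A field vanishes near each point outside $D$, by~\eqref{UC}. So, for a compactly supported field $u$, the sum
\[L(u):=\sum_{z\in Z}\frac{\ell_z(u(z))}{\omega'(z)}\]
is finite. Let $M\subseteq E'$ be the subspace of the functionals $\tau_\varphi$ such that
\begin{equation}\label{defM}
[\omega\varphi]=\db u\quad\text{for a compactly supported field $u$ with $L(u)=0$.}
\end{equation}
Condition~\eqref{defM} depends only on $\tau_\varphi$. This follows from step 1, since $[\omega\db\psi]=\db[\omega\psi]$ and $L([\omega\psi])=0$.

\item \emph{$M$ is weak$^*$ closed.} By the Krein--\v{S}mulian theorem~\cite[IV.6.4]{Sch}, a convex subset of the dual of a Fr\'echet space is weak$^*$ closed if its intersection with the polar $U^\circ$ of each neighborhood $U$ of $0$ is. As $E$ is separable, $U^\circ$ is weak$^*$ metrizable. So let $\tau_n\in M\cap U^\circ$ converge weak$^*$ to $\tau$.

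By the Hahn--Banach and Riesz theorems, $\tau_n(g)=\sum_{\alpha\in A_0}\int g_\alpha\,d\nu^n_\alpha$, where $A_0$ is a fixed finite set and the measures $\nu^n_\alpha$ have bounded total variation and are supported in fixed compact subsets of the $D_\alpha$. Put $\varphi^n_\alpha:=\nu_\alpha^n*\rho$. The mean value property gives $\tau_n=\tau_{\varphi^n}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $\test$ to some $\varphi$, and $\tau=\tau_\varphi$.

Let $u_n$ be the field given by~\eqref{defM} for $\varphi^n$. Lemma~\ref{compact}, applied to $\omega\varphi^n\to\omega\varphi$, yields $u$ with $\db u=[\omega\varphi]$. Only finitely many points of $Z$ lie in the common support of the $u_n$, so $L(u)=\lim L(u_n)=0$. Thus $\tau\in M$.

\item \emph{Conclusion.} For $c\in F_z$, the functional $\delta_{z,c}(g):=c\cdot g(z)$ equals $\tau_\varphi$ with $\varphi(\zeta)=\rho(\zeta-z)c$. If $c\in R_z$, then $[\omega\varphi]=0$, so $\delta_{z,c}\in M$.

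Now let $z\in Z$ and let $c\in F_z$ be arbitrary. The function $\chi(\zeta):=-\int_{|\zeta-z|^2}^\infty\eta(t)\,dt$ is supported near $z$, and it satisfies $\db\chi=(\zeta-z)\rho(\zeta-z)$ and $\chi(z)=-1/\pi$. The unique compactly supported field with $\db u=[\omega\varphi]$ is therefore
\[u=\frac{\omega(\zeta)}{\zeta-z}\,\chi(\zeta)\,[c],\qquad\text{and}\qquad L(u)=-\frac1\pi\,\ell_z([c]_z).\]
Hence a finite sum $\sum_k\delta_{z_k,c^k}$ with $z_k\in Z$ lies in $M$ if, and only if, $\sum_k\ell_{z_k}([c^k]_{z_k})=0$.

If all $\ell_z$ vanish, take $g=0$. Otherwise choose $z_0\in Z$ and $c^0$ with $\ell_{z_0}([c^0]_{z_0})=1$, so that $\delta_{z_0,c^0}\notin M$. By step 3 and the Hahn--Banach theorem, there is $g\in E$ annihilated by $M$ and with $\delta_{z_0,c^0}(g)=1$. This $g$ is a solution. It takes the prescribed values because $\delta_{z,c}-\ell_z([c]_z)\delta_{z_0,c^0}\in M$ for all $z\in Z$ and $c\in F_z$.\qedhere
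\end{enumerate}
\end{proof}

We will also need an elementary comparison between two systems.

\begin{lemma}\label{compare}
Let $(R_z)$ and $(R'_z)$ be systems on $(D_\alpha)$ and $(D'_\alpha)$, with $A$ arbitrary, $D_\alpha\subseteq D'_\alpha$ and $R_z\subseteq R_z'$. If the natural map $V_z\to V'_z$ is bijective for all $z$, then each solution $g$ of the first system extends to a unique solution $g'$ of the second.
\end{lemma}

\begin{proof}
Evaluation of $g$ at $z$ is a linear functional on $V_z\cong V_z'$. We must define $g'_\alpha(z)$ as its value on the class of $e_\alpha$. Then $g'$ extends $g$ and satisfies all the relations in $R'_z$. To see that $g'_\alpha$ is holomorphic near $z\in D'_\alpha$, choose $c\in F_z$ with $e_\alpha-c\in R'_z$. For $w$ near $z$ we still have $c\in F_w$ and $e_\alpha-c\in R_w'$, so $g'_\alpha(w)=c\cdot g(w)$.
\end{proof}

\section{Complete representation over slice-open sets}\label{sec:complete}

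In this section we identify the slice regular functions on a slice-open set $\Omega$ with the solutions of a system, and we prove Theorem~\ref{main}. Let $D_I^0$ be the union of the components of $D_I$ that meet $\rr$. For $X\subseteq\cc$, put $N(X):=\{I\in\s:X\subseteq D_I\}$.

\begin{remark}\label{basic}
The minimality in Definition~\ref{def:derivable} has three immediate consequences.
\begin{itemize}
\item[(i)] Every derivable form is balanced.
\item[(ii)] If $a\in\R_z$ and $a_I\ne0$, then $z\in D_I^0$.
\item[(iii)] $a\in\R_z$ if, and only if, $(a_{-I})_{I\in\s}\in\R_{\bar z}$. Here one uses that $D_{-I}$ is the mirror image of $D_I$.
\end{itemize}
\end{remark}

\begin{remark}\label{three}
For $J\ne K$, the vectors $(1,J),(1,K)$ are a basis of the left vector space $\hh^2$. Hence a nonzero balanced form has at least three nonzero coefficients. Moreover, for distinct $I,J,K$ there is a unique balanced form $\sigma^{IJK}$ supported in $\{I,J,K\}$ with coefficient $1$ at $I$. Every balanced form $a$ equals $\sum_{I\neq J,K}a_I\sigma^{IJK}$, because the difference is balanced and supported in $\{J,K\}$. Formula~\eqref{RF} is satisfied by the triples of values $(1,1,1)$ and $(I,J,K)$, so it is the equality $\sum_{H\in\s}\sigma^{IJK}_Hf(z^H)=0$.
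\end{remark}

\begin{lemma}\label{sound}
If $f$ is slice regular on $\Omega$ and $a\in\R_z$, then $\sum_Ia_If(z^I)=0$.
\end{lemma}

\begin{proof}
Consider the subspaces $\{a\in\F_z:\sum_Ia_If(w^I)=0\text{ for all $w$ near }z\}$. They satisfy (R2), because $w\mapsto\sum_I a_If(w^I)$ is real analytic on $D_a$. For $w$ near $x\in\Omega\cap\rr$ we have $f(w^I)=\sum_n(w^I-x)^nf^{(n)}(x)/n!$, where the derivatives are taken along $\rr$. Also $(w^I-x)^n=s_n+t_nI$ with $s_n,t_n\in\rr$ independent of $I$. This gives (R1), and the claim follows by minimality.
\end{proof}

The next construction is a version of the Splitting Lemma of~\cite{GStr}, arranged to treat all slices at once. Let $\pr(q):=\frac12(q-iqi)$ be the projection of $\hh=\cc\oplus\cc j$ onto $\cc$. It is $\cc$-linear on both sides. For each $I\in\s$, fix a nonzero quaternion $v_I$ with $v_II=iv_I$. Then $v_I^{-1}\pr(v_Iq)=\frac12(q-Iqi)$, and $v_Iv_{-I}^{-1}$ anticommutes with $i$. Therefore
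\begin{equation}\label{split}
q=v_I^{-1}\pr(v_Iq)+v_{-I}^{-1}\pr(v_{-I}q),\qquad \pr(v_Iv_{-I}^{-1})=0 .
\end{equation}
We use the notation of Section~\ref{sec:interp} for the family $(D_I)_{I\in\s}$, and we set
\[cv:=(c_Iv_I)_{I\in\s},\qquad\beta(c):=\sum_Ic_Iv_I,\qquad R_z:=\{c\in F_z:cv\in\R_z\}.\]
By (R2), $(R_z)$ is a system. Let $\G$ be its space of solutions.

\begin{lemma}\label{scalar}
Every form can be written uniquely as $a=cv+jdv$ with complex families $c,d$. It is balanced if, and only if, $\beta(c)=\beta(d)=0$. It lies in $\R_z$ if, and only if, $c,d\in R_z$. In particular, $\F_z/\R_z\cong V_z\oplus V_z$. Moreover, the formulas
\begin{equation}\label{fg}
g_I(z)=\pr\big(v_If(z^I)\big),\qquad f(z^I)=v_I^{-1}g_I(z)+v_{-I}^{-1}g_{-I}(\bar z)
\end{equation}
define mutually inverse bijections between the slice regular functions on $\Omega$ and $\G$.
\end{lemma}

\begin{proof}
The decomposition comes from $\hh=\cc\oplus j\cc$, and it satisfies $D_a=D_c\cap D_d$. The second assertion follows from
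\[\sum_Ia_I=\beta(c)+j\beta(d),\qquad\sum_Ia_II=i\big(\beta(c)-j\beta(d)\big).\]
In particular $R_x=\ker\beta$ for $x\in\Omega\cap\rr$. The left subspaces $R_zv+jR_zv\subseteq\R_z$ thus satisfy (R1) and (R2), so they equal $\R_z$ by minimality.

If $f$ is slice regular, then $(\partial_x+i\partial_y)g_I=\pr\big(v_I(\partial_x+I\partial_y)f(z^I)\big)=0$, and $g\in\G$ by Lemma~\ref{sound}.

Conversely, let $g\in\G$ and let $f_I(z)$ denote the right-hand side of the second formula in~\eqref{fg}. Since $Iv_{\pm I}^{-1}=\pm v_{\pm I}^{-1}i$, we have $(\partial_x+I\partial_y)f_I=0$. Clearly $f_{-I}(\bar z)=f_I(z)$. For $x\in\Omega\cap\rr$, the functional $c\mapsto c\cdot g(x)$ vanishes on $\ker\beta$, so it factors through a left $\cc$-linear map $\hh\to\cc$. Every such map is $p\mapsto\pr(pq)$ for some $q\in\hh$. Thus $g_I(x)=\pr(v_Iq)$, and $f_I(x)=q$ for all $I$ by~\eqref{split}. So $f$ is well defined and slice regular. The two constructions are inverse to each other by~\eqref{split}.
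\end{proof}

The index set $\s$ is uncountable, but only countably many slices matter. A countability argument of the same kind is used in~\cite[Section 3]{DJRS} for $2$-path-symmetric sets.

\begin{proposition}\label{uncount}
The conclusion of Theorem~\ref{interp} holds for the system $(R_z)$ on $(D_I)_{I\in\s}$.
\end{proposition}

\begin{proof}
By Remark~\ref{basic}(ii), $(R_z)$ is also a system on $(D_I^0)_{I\in\s}$, and no relation involves the values of $g_I$ on the open set $D_I\setminus D_I^0$. On that set we choose $g_I$ by the classical interpolation theorem. It remains to treat the system on $(D^0_I)$.

Consider the connected sets $X$ that meet $\rr$ and are finite unions of closed disks with rational centers and radii. For each of them, select two elements of $N(X)$, or all of its elements if there are fewer than two. The selected units form a countable set $A$.

Let $I\notin A$ and $z\in D^0_I$. One of the sets $X$ satisfies $z\in X\subseteq D_I$. Since $I\in N(X)$ was not selected, $N(X)$ contains two distinct units $J,K\in A$. The quaternions $v_J,v_K$ are a left $\cc$-basis of $\hh$, because $v_K\in\cc v_J$ would force $K=J$. So some $c\in\ker\beta$ supported in $\{I,J,K\}$ has $c_I=1$. Displacing $c$ within $X$ from a real point, we get $c\in R_z$.

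Now replace $D^0_I$ by $\emptyset$ for all $I\notin A$, and keep only the relations supported in $A$. The new system has the same quotient spaces as the system on $(D_I^0)$: the natural maps are injective by construction and surjective by the previous paragraph. Theorem~\ref{interp} applies to the new system, and Lemma~\ref{compare} extends the resulting solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{sound} gives one implication in each part.

Let $h$ satisfy the conditions in part 2. For $z\in Z$, the functional $c\mapsto\pr\big(\sum_Ic_Iv_Ih(z^I)\big)$ on $F_z$ vanishes on $R_z$. By Proposition~\ref{uncount}, there is $g\in\G$ with $g_I(z)=\pr(v_Ih(z^I))$ whenever $z\in Z\cap D_I$. Since $\bar z\in Z$, we also have $g_{-I}(\bar z)=\pr(v_{-I}h(z^I))$. By~\eqref{split} and~\eqref{fg}, the slice regular function associated with $g$ extends $h$.

For part 1, let $z\notin\rr$ and $a\in\F_z\setminus\R_z$. Choose a left $\hh$-linear map $\lambda:\F_z\to\hh$ that vanishes on $\R_z$ and has $\lambda(a)=1$. Put $h(z^I):=\lambda(e_I)$ whenever $z\in D_I$. By Remark~\ref{basic}(iii), $h$ satisfies the conditions in part 2 with $Z=\{z,\bar z\}$. Any slice regular extension $f$ of $h$ has $\sum_Ia_If(z^I)=1$.
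\end{proof}

\section{The Extension Criterion}\label{sec:ext}

This section proves Theorem~\ref{ext}, specializes it to the symmetric completion, and presents two examples.

\begin{proof}[Proof of Theorem~\ref{ext}]
By Lemma~\ref{scalar}, we must show that the restriction $\G'\to\G$ is bijective if, and only if, all the maps $V_z\to V_z'$ are. One direction is Lemma~\ref{compare}.

For the other, fix $z$ and consider the evaluation map from $\G$ to the algebraic dual $V_z^*$. It is onto by Proposition~\ref{uncount}. If $g$ is in its kernel, then each $g_I(\zeta)/(\zeta-z)$ is holomorphic on $D_I$. These quotients satisfy the relations at every point other than $z$, and at $z$ by continuity. Hence
\[V_z^*\cong\G/(\zeta-z)\G,\qquad\text{and likewise}\qquad (V_z')^*\cong\G'/(\zeta-z)\G' .\]
Restriction commutes with multiplication by $\zeta-z$. If it is bijective, it therefore induces a bijection $(V_z')^*\to V_z^*$. This bijection is the transpose of $V_z\to V'_z$, which is then bijective too.
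\end{proof}

\begin{corollary}\label{completion}
Let $\Omega$ be a slice-open set such that $\widetilde\Omega$ is a slice domain. Every slice regular function on $\Omega$ extends to $\widetilde\Omega$ if, and only if, for every $z\in D$, at least two units $I$ have $z\in D_I$ and all balanced forms in $\F_z$ are derivable at $z$.
\end{corollary}

\begin{proof}
For $\Omega'=\widetilde\Omega$, every $D_I'$ equals the connected set $D$, which meets $\rr$. So an extension is determined by its values on $\Omega\cap\rr$, and it is unique. Moreover, for $z\in D$, the space $\R'_z$ consists of all balanced forms, and $a\mapsto(\sum a_I,\sum a_II)$ identifies $\F'_z/\R'_z$ with $\hh^2$. The two stated conditions express the surjectivity and the injectivity of $\F_z/\R_z\to\hh^2$. For $z\notin D$, both quotients are zero.
\end{proof}

Our examples come from one construction. Take sets $N_1,\dots,N_n\subseteq\s$ and heights $r_I\in\{3,+\infty\}$, and put
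\begin{equation}\label{comb}
\Omega:=\{q:|\im q|<1\}\cup\bigcup_{k=1}^n\big\{x+yI: I\in N_k,\ 0<y<r_I,\ (|x-k|<\tfrac13\text{ or }y>2)\big\}.
\end{equation}
Every $D_I$ is open and connected. Let $\B_k$ be the space of balanced forms supported in $N_k$, and let $\B:=\B_1+\dots+\B_n$.

\begin{lemma}\label{comblemma}
For the set~\eqref{comb} and $z=x+iy$: if $|y|\le2$, then $\R_z$ consists of all balanced forms in $\F_z$; if $y>2$, then $\R_z=\F_z\cap\B$.
\end{lemma}

\begin{proof}
If $|y|\le 2$ and $z\in D_a$, then the vertical segment from $x$ to $z$ lies in $D_a$. This proves the first claim. Next, $\B_k\subseteq\R_{5i/2}$ for each $k$, so $\B\subseteq\R_{5i/2}$. For every form $a$, the set $D_a\cap\{y>2\}$ is either empty, or connected and contains $5i/2$. Hence $\F_z\cap\B\subseteq\R_z$ for $y>2$.

For the reverse inclusion, complete the stated family to $y<-2$ by the symmetry of Remark~\ref{basic}(iii). It satisfies (R1). It also satisfies (R2), because a balanced form $a$ such that $D_a$ meets the line $y=2$ is supported in some $N_k$ and so lies in $\B$.
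\end{proof}

\begin{example}[Formulas with many terms]
Let $n\geq 2$, take distinct units $I_1,\dots,I_n,J_0,\dots,J_n$, and let $N_k:=\{J_{k-1},I_k,J_k\}$. Give height $3$ to $J_1,\dots,J_{n-1}$ and height $+\infty$ to all other units. For $y\ge3$, the sphere $x+y\s$ meets $\Omega$ in exactly $n+2$ points.

Each $\B_k$ is spanned by a form $\sigma_k$ whose support is $N_k$. A combination $\sum_k\lambda_k\sigma_k$ lies in $\F_z$ when its coefficients at $J_1,\dots,J_{n-1}$ vanish. These equations determine all the $\lambda_k$ from $\lambda_1$, and none of them is zero if $\lambda_1\ne0$. By Theorem~\ref{main}, the values of slice regular functions at the $n+2$ points obey exactly one linear relation, up to a factor. It involves all of the points, so no three-point formula holds on this sphere.
\end{example}

\begin{example}[Extension is not a topological property]
For $t\in\rr$, let $I(t):=(1+tj)^{-1}i(1+tj)$ and choose $v_{I(t)}=1+tj$. Distinct values of $t$ give distinct units. For families supported in these units, $\beta(c)=0$ means $\sum_t c_{I(t)}=\sum_t c_{I(t)}t=0$. Given $s<-2$, set
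\[t_{14}=1,\quad t_{24}=2,\quad t_{34}=3,\quad t_{23}=-1,\quad t_{13}=-2,\quad t_{12}=s,\qquad t_{lk}=t_{kl}.\]
Let $\Omega_s$ be the set~\eqref{comb} with $n=4$, $N_k=\{I(t_{kl}):l\ne k\}$ and all heights infinite.

By Lemmas~\ref{scalar} and~\ref{comblemma}, for $y>2$ the dual $V_z^*$ is the space of quadruples $(p_1,\dots,p_4)$ of complex affine functions of $t$ with $p_k(t_{kl})=p_l(t_{kl})$ for all $k\ne l$. By Corollary~\ref{completion}, all slice regular functions extend to $\widetilde\Omega_s$ exactly when this space has dimension $2$, that is, when the equations force $p_1=\dots=p_4$. The equations with $l=4$ give $p_k-p_4=\lambda_k(t-k)$ for $k=1,2,3$. The remaining ones read
\[3\lambda_2=4\lambda_3,\qquad3\lambda_1=5\lambda_3,\qquad(s-1)\lambda_1=(s-2)\lambda_2 .\]
They have a nonzero solution exactly when $5(s-1)=4(s-2)$. Thus \emph{every slice regular function on $\Omega_s$ extends to $\widetilde\Omega_s$ if, and only if, $s\ne-3$.}

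On the other hand, $-I(t)=I(-1/t)$ for $t\neq0$, so $I(s)$ is never equal or opposite to one of the other five units. Any two of the sets $\Omega_s$ are therefore related by a map $z^I\mapsto z^{\theta(I)}$, where $\theta$ is an odd homeomorphism of $\s$. No criterion invariant under such maps can characterize the extension property on slice-open sets.
\end{example}

\section{Sharp representation and extension over Euclidean domains}\label{sec:euclid}

We now return to the setting of~\cite{GS,GhS}, where the phenomena in the last two examples disappear. The reason is that $N(X)$ is open in $\s$ whenever $\Omega$ is open in $\hh$ and $X$ is compact. For $a\in\F_z$ and an equivalence class $C$ of $\sim$, let $a^C$ be the form obtained by keeping only the coefficients $a_I$ with $z^I\in C$.

\begin{proposition}\label{classes}
Let $\Omega$ be a speared domain. A form $a\in\F_z$ is derivable at $z$ if, and only if, $a^C$ is balanced for every class $C$.
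\end{proposition}

\begin{proof}
The forms with all $a^C$ balanced make up subspaces of the $\F_z$. These satisfy (R1), because only one class occurs at a real point. They satisfy (R2) because, by (L2), the partition of the support of $a$ into classes is constant on each component of $D_a$. So they contain the $\R_z$.

For the converse, call $N\subseteq N(\{z\})$ \emph{tied at $z$} if all balanced forms supported in $N$ lie in $\R_z$. We use two facts.
\begin{itemize}
\item If two sets tied at $z$ share two units, then their union is tied at $z$, by Remark~\ref{three}. This applies to any two open tied sets that intersect.
\item If $N$ is tied at $z$ and $X$ is a path from $z$ to $w$, then $N\cap N(X)$ is tied at $w$, by (R2).
\end{itemize}
Write $z^I\approx z^J$ if $I$ and $J$ lie in a common open set tied at $z$. This is a well-defined relation on $\Omega$, by Remark~\ref{basic}(iii) and because $\s$ is tied at the real points of $\Omega$. It is symmetric, and it is transitive by the first fact. It is also reflexive: as $\Omega$ is speared, each $z\in D_I$ is joined to $\rr$ by a path $X\subseteq D_I$, and $N(X)$ is tied at $z$ by the second fact.

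The classes of $\approx$ are open in their spheres, so $\approx$ satisfies (L1). It satisfies (L2) by the second fact. Therefore linked points are related by $\approx$. By the first fact, the finite support of each $a^C$ lies in a set tied at $z$. If all $a^C$ are balanced, we conclude that $a=\sum_Ca^C\in\R_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Theorem~\ref{main}(1) and Remark~\ref{three}, formula~\eqref{RF} holds for all $f$ exactly when $\sigma^{IJK}\in\R_z$. No form with one or two nonzero coefficients is balanced. So, by Proposition~\ref{classes}, this happens exactly when the three points lie in one class.

By Theorem~\ref{main}(2) and Proposition~\ref{classes}, a function on $(x+y\s)\cap\Omega$ is a restriction if, and only if, on each class it is annihilated by all balanced forms. The functions $z^I\mapsto b+Ib'$ have this property. Conversely, each class contains at least two points $z^J,z^K$ by (L1), and a function with this property is given on the class by~\eqref{RF}, which is of the type $b+Ib'$.
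\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
The set $D\cap\{y\ge0\}$ is a continuous image of $\Omega$ and meets $\rr$, so $\widetilde\Omega$ is a slice domain. For $z\in D$, the set $N(\{z\})$ is open and nonempty, hence infinite. By Corollary~\ref{completion}, (a) holds if, and only if, all balanced forms in every $\F_z$ are derivable. By Theorem~\ref{main}(1) and Remark~\ref{three}, this is equivalent to (b).

If these conditions hold and $z\in D_I$, then some $\sigma^{IJK}$ lies in $\R_z$, so $z\in D_I^0$ by Remark~\ref{basic}(ii). Thus $\Omega$ is speared. For speared domains, (b) and (c) are equivalent by Theorem~\ref{sharp}(1).
\end{proof}

\begin{remark}
Let $\Omega$ be a speared domain. By Theorem~\ref{sharp}, the open sets $\Lambda\subseteq\Omega$ on which every slice regular $f:\Omega\to\hh$ satisfies~\eqref{RF} are exactly those that meet each sphere $x+y\s$ in at most one class. For instance, fix $J\in\s$ and take the union, over all $x+yJ\in\Omega$ with $y\ge0$, of the component of $(x+y\s)\cap\Omega$ through $x+yJ$. This is an open neighborhood of a whole half-slice, as in the semi-global formula of~\cite{GhS}. By~\cite[Lemma 3.1]{GS}, it contains a slice domain through any given point of that half-slice, which gives back the Local Representation Formula.
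\end{remark}

\begin{thebibliography}{99}

\bibitem{CGSS} F.~Colombo, G.~Gentili, I.~Sabadini, D.~C.~Struppa, Extension results for slice regular functions of a quaternionic variable, \emph{Adv. Math.} 222 (2009), 1793--1808.

\bibitem{DJRS} X.~Dou, M.~Jin, G.~Ren, I.~Sabadini, Domains of existence of slice regular functions in one quaternionic variable, arXiv:2405.03394.

\bibitem{DR} X.~Dou, G.~Ren, Riemann slice-domains over quaternions I, arXiv:1808.06994.

\bibitem{DRS} X.~Dou, G.~Ren, I.~Sabadini, Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions, \emph{J. Eur. Math. Soc.} 25 (2023), 3665--3694.

\bibitem{DRZY} X.~Dou, G.~Ren, Z.~Zhu, T.~Yang, Slice Fueter-regular functions on arbitrary domains in octonions, arXiv:2605.09901.

\bibitem{GS} G.~Gentili, C.~Stoppato, A local representation formula for quaternionic slice regular functions, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2025--2034.

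\bibitem{GStr} G.~Gentili, D.~C.~Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

\bibitem{GhS} R.~Ghiloni, C.~Stoppato, Quaternionic slice regularity beyond slice domains, \emph{Math. Z.} 306 (2024); arXiv:2312.13982.

\bibitem{Mal} B.~Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1955--56), 271--355.

\bibitem{Sch} H.~H.~Schaefer, \emph{Topological Vector Spaces}, Graduate Texts in Mathematics 3, Springer, 1971.

\end{thebibliography}

\end{document}
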